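\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm,letterpaper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\boldsymbol}
\newcommand{\LL}{{\mathcal{L}^2}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\bu}{\bs{u}}
\newcommand{\bv}{\bs{v}}
\newcommand{\bw}{\bs{w}}
\newcommand{\bn}{\bs{n}}
\newcommand{\br}{\bs{r}}
\newcommand{\bU}{\bs{U}}
\newcommand{\bF}{\bs{F}}
\newcommand{\bG}{\bs{G}}
\newcommand{\ph}{\bs{\varphi}}
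\newcommand{\W}{\bs{W}_{\!*}}

\begin{document}
\title{A short proof of global strong solvability for the Navier-Stokes equations in distorted pipes with a dynamic outflow condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace*{-12mm}

\begin{abstract}
\noindent
We study the Navier-Stokes equations in a finite three-dimensional pipe with a dynamic directional do-nothing condition at the outlet. Falocchi, Silvestre and Sperone recently obtained weak solutions of this problem and, for small data, global strong solutions. Their proof rests on an $H^{3/2}$-estimate for a mixed Stokes problem, derived from the theory of edge singularities and from layer potentials in Lipschitz domains. We prove this estimate using two test functions and classical regularity in smooth domains. Both existence theorems follow, with a weaker smallness condition and with weak-strong uniqueness. The original statements need two corrections: a term containing the outlet datum must be restored, and the pressure belongs to $L^2(0,T;H^{1/2})$ but, as an explicit example shows, not always to $L^2(0,T;W^{1,3/2})$.
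\end{abstract}

\section{Introduction and statement of the problem}

To compute a flow in a long pipe one cuts the pipe, and must then decide what happens on the cut. The do-nothing condition \cite{HRT} gives no control of the kinetic energy that re-enters through the outlet. Its directional variant, see Bruneau \& Fabrie \cite{BF} and Braack \& Mucha \cite{BM}, restores the energy inequality. Outflow conditions containing a time derivative were analyzed in model domains by Bothe, Kashiwabara \& K\"ohne \cite{BKK}. Falocchi, Silvestre \& Sperone \cite{FSS} combined the two features in domains of the following type.

\begin{definition}\label{domain}
A bounded Lipschitz domain $\Omega\subset\R^3$ is \textbf{admissible} if its boundary consists of an inlet $\Gamma_I$, an outlet $\Gamma_O$ and a wall $\Gamma_W$ of class $\mathcal C^2$, and if it ends in two disjoint straight cylinders. That is, for each $\Gamma\in\{\Gamma_I,\Gamma_O\}$ there are Cartesian coordinates $(x',z)=(x,y,z)$, a bounded $\mathcal C^2$-domain $\Theta\subset\R^2$ and $\ell>0$ such that
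\[
Z:=\Theta\times(0,\ell)\subset\Omega,\qquad \Gamma=\Theta\times\{0\},\qquad \partial\Theta\times(0,\ell)\subset\Gamma_W .
\]
\end{definition}

At both ends, $z$ increases into the fluid. Let $\bn$ be the outward unit normal, $\nu,T>0$, $Q_T:=\Omega\times(0,T)$ and $[a]^\pm:=\max\{\pm a,0\}$. The problem reads
\begin{equation}\label{ns}
\left\{
\begin{aligned}
&\partial_t\bv-\nu\Delta\bv+(\bv\cdot\nabla)\bv+\nabla p=\bs f,\quad \nabla\cdot\bv=0 &&\text{in }Q_T,\\
&\bv=\bs g_*\ \text{ on }\Gamma_I\times(0,T),\qquad \bv=\bs0 &&\text{on }\Gamma_W\times(0,T),\\
&\partial_t\bv+\nu\,\partial_{\bn}\bv-p\,\bn+\tfrac12[\bv\cdot\bn]^-(\bv-\W)=\sigma_*\bn &&\text{on }\Gamma_O\times(0,T),\\
&\bv(0)=\bv_0 &&\text{in }\Omega\text{ and on }\Gamma_O,
\end{aligned}\right.
\end{equation}
where the \textit{reference flow} $\W$ is a given solenoidal extension of the inflow $\bs g_*$.

The main results of \cite{FSS}, Theorems 3.1 and 3.2 there, give a weak solution of \eqref{ns} and its regularity for small data. We know of no other proof. The difficulty is to show that the domain of the associated Stokes operator lies in $H^{3/2}(\Omega)^3$. In \cite{FSS} this is deduced from three substantial results: an $H^2$-theorem of Bene\v s based on the Maz'ya-Rossmann theory of edges (see \cite{Be,MR}), the solution of the mixed problem in creased Lipschitz domains \cite{BMMW}, and the regularity theory for the Dirichlet problem in Lipschitz domains \cite{BS,FKV}.

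We use none of these. All the edges of $\Omega$ lie at the ends of straight cylinders, where one can translate along the axis. Testing the Stokes system with the difference between the solution $\bu$ and its translate bounds $\nabla\bu$ on cross-sections close to the end. Testing the differentiated system with $z\,\partial_z\bu$ then bounds $\int z|\nabla\partial_z\bu|^2$, because the pressure term reduces to a boundary integral. The other second derivatives are found from planar problems in the smooth domain $\Theta$. The nonlinear part also becomes shorter. It needs no characterization of the energy space, no Helmholtz decomposition and no $H^2$-regularity of eigenfunctions, and all the strong bounds come from one inequality.

The ingredients have well-known ancestors. The one-sided translation is Savar\'e's form \cite{Sa1,Sa2} of Nirenberg's method, and it takes the place of the Rellich estimates of \cite{BMMW}. The passage from a boundary estimate to a weighted estimate, and then to $H^{3/2}$, is the usual route in Lipschitz domains \cite{BS,JK}. Our point is that in a pipe this route requires only integration by parts. The functional setting and the Galerkin scheme are those of \cite{FSS}, after the classical pattern \cite{Te}, and the uniqueness argument is Serrin's \cite{Se}.

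Two assertions of \cite{FSS} are false as printed, and we prove them in corrected form. They concern the role of $\sigma_*$ (Remark \ref{rem:sigma}) and the regularity of the pressure (Proposition \ref{counter}). Section \ref{prelim} contains the linear statements, Section \ref{main} the main results, and Section \ref{proofs} the proofs.

\section{Preliminary results}\label{prelim}

\subsection{Functional setting}

We write $(\cdot,\cdot)_D$ and $\|\cdot\|_D$ for the scalar product and norm of $L^2(D)$, and set
\[
\begin{gathered}
\LL:=L^2(\Omega)^3\times L^2(\Gamma_O)^3,\qquad
\UU_*:=\{\bu\in H^1(\Omega)^3\mid \bu=\bs0\text{ on }\Gamma_I\cup\Gamma_W\},\\
\VV:=\{\bu\in H^1(\Omega)^3\mid \nabla\cdot\bu=0,\ \bu=\bs0\text{ on }\Gamma_W\},\qquad
\VV_*:=\VV\cap\UU_*,\qquad \|\bu\|_\VV:=\|\nabla\bu\|_\Omega .
\end{gathered}
\]
A field $\bu\in H^1(\Omega)^3$ is identified with the pair $(\bu,\bu|_{\Gamma_O})\in\LL$. Let $\HH$ and $\HH_*$ be the closures of $\VV$ and $\VV_*$ in $\LL$, and let $P$ be the orthogonal projection of $\LL$ onto $\HH_*$. Then $\VV_*\subset\HH_*\subset\VV_*'$, with compact and dense embeddings. On a flat end $\Gamma$, the space $H^s_{00}(\Gamma)$ consists of the functions whose zero extension lies in $H^s(\R^2)$, and $H^{-1/2}(\Gamma)$ is the dual of $H^{1/2}_{00}(\Gamma)$. At each end we fix a smooth function $\eta(z)$, equal to $1$ for $z\le\ell/3$ and to $0$ for $z\ge2\ell/3$.

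Besides the standard embedding, interpolation and trace theorems and the Aubin-Lions lemma, we use three textbook facts. Here $D$ is a bounded Lipschitz domain in $\R^2$ or $\R^3$.
\begin{itemize}
\item[(F1)] (Bogovskii; \cite[Section III.3]{Ga}.) For $k\in\{1,2\}$, the divergence has a bounded linear right inverse from the functions of $H_0^{k-1}(D)$ with zero mean to the vector fields in $H^k_0(D)$.
\item[(F2)] (Ne\v cas; \cite[Section IV.1]{BoF}.) If $q\in L^2(D)$, then $\|q\|_D\le C(\|q\|_{H^{-1}(D)}+\|\nabla q\|_{H^{-1}(D)})$.
\item[(F3)] (Cattabriga; \cite[Section IV.5]{BoF}, \cite[Section IV.6]{Ga}.) If $D$ is of class $\mathcal C^2$, $\bu\in H^1_0(D)$ and $q\in L^2(D)$, then
\[
\|\bu\|_{H^2(D)}+\|\nabla q\|_D\le C\big(\|\Delta\bu-\nabla q\|_D+\|\nabla\cdot\bu\|_{H^1(D)}\big)
\]
whenever the right-hand side is finite. Likewise $\|u\|_{H^2(D)}\le C\|\Delta u\|_D$ for scalar $u\in H^1_0(D)$.
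\end{itemize}

\subsection{The Stokes problem with mixed boundary conditions}

Let $d$ denote the distance to $\Gamma_I\cup\Gamma_O$. The core of the paper is the proof, in Section \ref{proofstokes}, of the following estimate. Its part concerning $\|\bu\|_{H^{3/2}(\Omega)}$ is \cite[Proposition 2.1]{FSS}.

\begin{proposition}\label{stokes}
Let $\Omega$ be admissible, let $\bG=(\bG_\Omega,\bG_{\Gamma})\in\LL$, and let $\bu\in\VV_*$ satisfy $(\nabla\bu,\nabla\ph)_\Omega=(\bG,\ph)_\LL$ for all $\ph\in\VV_*$. There is a unique $q\in L^2(\Omega)$ such that
\begin{equation}\label{weakstokes}
(\nabla\bu,\nabla\ph)_\Omega-(q,\nabla\cdot\ph)_\Omega=(\bG,\ph)_\LL\qquad\forall\ph\in\UU_*,
\end{equation}
and, with $C=C(\Omega)$,
\begin{equation}\label{key}
\|\bu\|_{H^{3/2}(\Omega)}+\|q\|_{H^{1/2}(\Omega)}+\|\sqrt d\,\nabla^2\bu\|_\Omega+\|\sqrt d\,\nabla q\|_\Omega\le C\|\bG\|_\LL .
\end{equation}
\end{proposition}

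For $\bu\in\VV$, let $\A\bu\in\VV_*'$ be the functional $\ph\mapsto(\nabla\bu,\nabla\ph)_\Omega$. By \eqref{key},
\begin{equation}\label{DA}
\|\bu\|_{H^{3/2}(\Omega)}\le C\|\A\bu\|_\LL\qquad\text{if }\bu\in\VV_*\text{ and }\A\bu\in\HH_* .
\end{equation}
Since $\VV_*\subset\HH_*$ is compact, $\HH_*$ has an orthonormal basis $\{\bs e_k\}\subset\VV_*$ of eigenvectors of $\A$. The projections $P_n:=\sum_{k\le n}\langle\cdot,\bs e_k\rangle\bs e_k$ have norm one on each of $\VV_*$, $\LL$ and $\VV_*'$.

\subsection{The reference flow}

By a \textit{reference flow} we mean any $\W\in H^1(0,T;\VV)$ equal to $\bs g_*$ on $\Gamma_I$. Our theorems hold for every such field, and in particular for the one chosen in \cite{FSS}, which is a Poiseuille flow near the outlet. For completeness, Section \ref{prooflift} gives a quick construction of a field of that kind. On the outlet section $\Theta$, let $\tau\in H^2(\Theta)\cap H^1_0(\Theta)$ be the positive function with constant Laplacian and integral one.

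\begin{lemma}\label{lift}
For $k\in\{1,2\}$ there is a bounded linear map $\bs g\mapsto\bs W$ from $H^{k-1/2}_{00}(\Gamma_I)^3$ to $\VV\cap H^k(\Omega)^3$ such that $\bs W=\bs g$ on $\Gamma_I$ and $\bs W=\Phi\,\tau(x')\,\bn|_{\Gamma_O}$ near $\Gamma_O$, where $\Phi:=-\int_{\Gamma_I}\bs g\cdot\bn$.
\end{lemma}

Thus every $\bs g_*\in H^1(0,T;H_{00}^{k-1/2}(\Gamma_I)^3)$ has a reference flow in $H^1(0,T;H^k(\Omega)^3)$.

\section{Main results}\label{main}

Throughout, $\Omega$ is admissible, $\W$ is a reference flow, and
\begin{equation}\label{data}
\bv_0\in\HH,\qquad \bs f\in L^2(0,T;\UU_*'),\qquad \sigma_*\in L^2(0,T;H^{-1/2}(\Gamma_O)).
\end{equation}
This includes the forces in $L^2(0,T;H^{-1}(\Omega)^3)$, extended to $\UU_*$ by projection as in \cite{FSS}. Square integrable forces act by integration. We put $\bw_0:=P(\bv_0-\W(0))$; for compatible data the projection has no effect.

\begin{definition}
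A field $\bv=\W+\bw$ with $\bw\in L^\infty(0,T;\HH_*)\cap L^2(0,T;\VV_*)$ is a \textbf{weak solution} of \eqref{ns} if, for every $\ph\in\VV_*$,
\begin{equation}\label{weak}
\frac{d}{dt}(\bv,\ph)_\LL+\nu(\nabla\bv,\nabla\ph)_\Omega+((\bv\cdot\nabla)\bv,\ph)_\Omega+\frac12\int_{\Gamma_O}[\bv\cdot\bn]^-\bw\cdot\ph=\langle\bs f,\ph\rangle+\langle\sigma_*\bn,\ph\rangle
\end{equation}
in the sense of distributions on $(0,T)$, and the absolutely continuous function $(\bv,\ph)_\LL$ starts from $(\bv_0,\ph)_\LL$.
\end{definition}

The terms of \eqref{weak} that do not contain $\bw$ define $\bF\in L^2(0,T;\UU_*')$:
\[
\langle\bF,\ph\rangle:=\langle\bs f,\ph\rangle+\langle\sigma_*\bn,\ph\rangle-(\partial_t\W,\ph)_\LL-\nu(\nabla\W,\nabla\ph)_\Omega-((\W\cdot\nabla)\W,\ph)_\Omega .
\]
The first result is proved in Section \ref{proofweak}.

\begin{theorem}\label{existence}
Under \eqref{data}, problem \eqref{ns} has a weak solution $\bv\in L^\infty(0,T;\HH)\cap L^2(0,T;\VV)$, with $\partial_t\bv\in L^{4/3}(0,T;\VV_*')$, such that
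\begin{equation}\label{energy}
\frac12\|\bw(t)\|_\LL^2+\int_s^t\Big(\nu\|\bw\|_\VV^2+\frac12\int_{\Gamma_O}[\bv\cdot\bn]^+|\bw|^2+((\bw\cdot\nabla)\W,\bw)_\Omega\Big)\le\frac12\|\bw(s)\|_\LL^2+\int_s^t\langle\bF,\bw\rangle
\end{equation}
for $s=0$ and almost every $s\in(0,T)$, and for all $t\in[s,T]$.
\end{theorem}

In \cite{FSS} the nonnegative boundary integral in \eqref{energy} is discarded. The time derivative is estimated there in $\VV_*'$, as here, although the statement has $\VV'$; the former space embeds in the latter through the orthogonal projection of $\VV$ onto $\VV_*$.

The principal result is the following one, proved in Section \ref{proofstrong}.

\begin{theorem}\label{strong}
There is $c=c(\Omega)>0$ with the following property. Let $\W\in H^1(0,T;H^2(\Omega)^3)$, $\bs f\in L^2(Q_T)^3$, $\sigma_*\in L^2(\Gamma_O\times(0,T))$, and let $\bv_0\in\VV$ equal $\bs g_*(0)$ on $\Gamma_I$. Put
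\[
R(t):=\|\W\|_{H^2(\Omega)}^4+\nu^2\|\W\|_{H^2(\Omega)}^2+\|\partial_t\W\|_\LL^2+\|P(\bs f,\sigma_*\bn)\|_\LL^2
\]
and assume that
\begin{equation}\label{small}
\mathcal E:=\|\bv_0-\W(0)\|_\VV^2+\frac1\nu\int_0^TR(t)\,dt\le c\,\nu^2 .
\end{equation}
Then the solution given by Theorem \ref{existence} satisfies
\begin{equation}\label{reg}
\bv\in L^\infty(0,T;\VV)\cap L^2(0,T;H^{3/2}(\Omega)^3),\qquad \partial_t\bv,\ \A\bv\in L^2(0,T;\LL).
\end{equation}
It is the only weak solution satisfying \eqref{energy} with $s=0$, and the only one in the class \eqref{reg}. There is a unique pressure
\[
p\in L^2(0,T;H^{1/2}(\Omega))
\]
such that \eqref{weak}, with $-(p,\nabla\cdot\ph)_\Omega$ added on the left, holds for all $\ph\in\UU_*$. Moreover, $\sqrt d\,\nabla^2\bv$ and $\sqrt d\,\nabla p$ are square integrable in $Q_T$.
\end{theorem}

In particular \eqref{ns}$_1$ holds almost everywhere, and so does \eqref{ns}$_3$, the traction $\nu\partial_{\bn}\bv-p\bn$ being defined by Green's formula.

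\begin{remark}\label{rem:sigma}
The hypothesis of \cite[Theorem 3.2]{FSS} is
\begin{equation}\label{theirs}
\|\bv_0-\W(0)\|_\VV^2+\frac C\nu\int_0^TR_0(t)\,dt\le\frac{\nu^2}{C^2}\,e^{-CM/\nu^2}.
\end{equation}
Here $C=C(\Omega)$, $M$ is the a priori bound for $\nu\int_0^T\|\bw\|^2_\VV$, and $R_0$ is $R$ with $\|\bs f\|_\Omega^2$ as its last term. If $\sigma_*$ depends only on time, then $P(\bs0,\sigma_*\bn)=\bs0$ and $R\le R_0$. Hence \eqref{theirs}, with $C=\max\{1,c^{-1/2}\}$, implies \eqref{small}, and the exponential factor is not needed.

A general $\sigma_*$ is lifted in \cite{FSS} to a function $\Pi_*$ equal to $-\sigma_*$ on $\Gamma_O$, which changes the force into $\bs f-\nabla\Pi_*$. The term $\nabla\Pi_*$ is then lost when the equation is tested, so that $\sigma_*$ appears neither in the energy inequality of \cite{FSS} nor in \eqref{theirs}. This term does not vanish, since fields in $\VV_*$ may cross the outlet. For instance, if $\bv_0$, $\bs g_*$ and $\bs f$ vanish, the printed energy inequality forces $\bv=\bs0$, which is a solution only when $\sigma_*$ is constant on $\Gamma_O$. Once $\bs f$ is replaced by $\bs f-\nabla\Pi_*$, condition \eqref{theirs} again implies \eqref{small}, because $P(\bs f,\sigma_*\bn)=P(\bs f-\nabla\Pi_*,\bs0)$. We do not claim regularity for large nonconstant $\sigma_*$; in \cite[Remark 3.1]{FSS}, too, $\sigma_*$ is listed among the small data.
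\end{remark}

The only conclusion of \cite[Theorem 3.2]{FSS} missing from Theorem \ref{strong} is $p\in L^2(0,T;W^{1,3/2}(\Omega))$. The argument given for it presupposes $\Delta\bv(t)\in L^{3/2}(\Omega)^3$, which does not follow from \eqref{reg}. In Section \ref{proofcounter} we show that this conclusion is false, and that the exponent $1/2$ in Theorem \ref{strong} is optimal.

\begin{proposition}\label{counter}
For every admissible $\Omega$ and all $\nu,T>0$ there are data as in Theorem \ref{strong}, with $\sigma_*=0$ and with $\bs g_*\in\mathcal C_0^\infty(\Gamma_I)^3$ independent of time, which satisfy both \eqref{small} and \eqref{theirs} and for which
\[
p\notin L^2(0,T;W^{s,m}(\Omega))\qquad\text{whenever }\ 0<1/m<s\le1 .
\]
\end{proposition}

\section{Proofs of the results}\label{proofs}

\subsection{Proof of Proposition \ref{stokes}}\label{proofstokes}

We may assume $\|\bG\|_\LL=1$. The constants $C$ depend only on $\Omega$.

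\medskip\noindent
\textit{Step 1: Reduction to a half-cylinder.}
The divergence maps $\UU_*$ onto $L^2(\Omega)$, by (F1) and because $\UU_*$ contains a field with nonzero flux through $\Gamma_O$. Its kernel is $\VV_*$. The closed range theorem therefore gives a unique $q$ satisfying \eqref{weakstokes}, and $\|\bu\|_{H^1(\Omega)}+\|q\|_\Omega\le C$. Multiplying by cutoff functions and applying (F3) in small $\mathcal C^2$-subdomains, we bound $(\bu,q)$ in $H^2\times H^1$ on $\{d>s\}$, for each fixed $s>0$. Only the two ends remain.

Fix one of them, and put $Z_s:=\Theta\times(s,\infty)$ and $\Sigma_s:=\Theta\times\{s\}$. We write $\bu=(\bu',u_3)$, and $\nabla',\Delta'$ for the operators in $x'$. The flux of $\bu$ through each cross-section is zero, so $\nabla\cdot(\eta\bu)=\eta'u_3\in H^1_0(Z)$ has zero mean. By (F1) it equals $\nabla\cdot\bs a$ for some $\bs a\in H^2_0(Z)^3$ of norm at most $C$. It suffices to prove \eqref{key} in $Z$ for the pair $(\eta\bu-\bs a,\eta q)$. Set
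\[
\br:=\eta\bG_\Omega-2\eta'\partial_z\bu-\eta''\bu+q\nabla\eta+\Delta\bs a ,
\]
then rename that pair $(\bu,q)$, and extend $\bu,q,\br$ by zero for $z\ge\ell$. Using $\eta\ph$ in \eqref{weakstokes}, we find
\begin{equation}\label{half}
(\nabla\bu,\nabla\ph)_{Z_0}-(q,\nabla\cdot\ph)_{Z_0}=(\br,\ph)_{Z_0}+(\bs h,\ph)_{\Sigma_0}\qquad\forall\ph\in X .
\end{equation}
At the outlet, $X$ is the space of fields in $H^1(Z_0)^3$ vanishing on the lateral boundary, and $\bs h=\bG_\Gamma$. At the inlet, $X=H^1_0(Z_0)^3$ and $\bs h=\bs0$. In both cases $\bu\in X$, $\nabla\cdot\bu=0$,
\[
\|\bu\|_{H^1(Z_0)}+\|q\|_{Z_0}+\|\br\|_{Z_0}+\|\bs h\|_{\Sigma_0}\le C,
\]
and $(\bu,q)\in H^2(Z_s)^3\times H^1(Z_s)$ for every $s>0$.

\medskip\noindent
\textit{Step 2: The first test function.}
Let $E(s):=\int_{\Theta\times(0,s)}|\nabla\bu|^2$. At the outlet put $\bu_s(x',z):=\bu(x',z+s)$. At the inlet put $\bu_s(x',z):=\bu(x',z-s)$ for $z>s$, and $\bu_s:=\bs0$ for $z<s$. In both cases $\bu_s$ is a solenoidal element of $X$. Taking $\ph=2(\bu-\bu_s)$ in \eqref{half} gives
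\[
\|\nabla\bu\|_{Z_0}^2-\|\nabla\bu_s\|_{Z_0}^2+\|\nabla(\bu-\bu_s)\|_{Z_0}^2=2(\br,\bu-\bu_s)_{Z_0}+2(\bs h,\bu-\bu_s)_{\Sigma_0}.
\]
The left-hand side is at least $E(s)$. Indeed, at the outlet its first two terms add up to $E(s)$, while at the inlet they cancel and the third is at least $E(s)$. Integration in $z$ shows that $\|\bu-\bu_s\|_{Z_0}\le s\|\partial_z\bu\|_{Z_0}$ and $\|\bu-\bu_s\|_{\Sigma_0}^2\le sE(s)$. Hence $E(s)\le Cs+C\sqrt{sE(s)}$, that is, $E(s)\le Cs$. Consequently
\begin{equation}\label{sections}
\liminf_{s\to0}\int_{\Sigma_s}|\nabla\bu|^2\le C .
\end{equation}

\medskip\noindent
\textit{Step 3: The second test function.}
Let $0<s<\ell$. The field $\bU:=\partial_z\bu\in H^1(Z_s)^3$ is solenoidal and vanishes on the lateral boundary. Differentiating the equation $-\Delta\bu+\nabla q=\br$ in $z$, we get
\begin{equation}\label{diff}
(\nabla\bU,\nabla\ph)_{Z_s}-(\partial_zq,\nabla\cdot\ph)_{Z_s}=-(\br,\partial_z\ph)_{Z_s}\qquad\forall\ph\in H^1_0(Z_s)^3 .
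\end{equation}
Take $\ph=(z-s)\bU$, whose divergence is $U_3$. Since $\int_{Z_s}\partial_z\bU\cdot\bU=-\frac12\int_{\Sigma_s}|\bU|^2$,
\[
I(s):=\int_{Z_s}(z-s)|\nabla\bU|^2=\frac12\int_{\Sigma_s}|\bU|^2+\int_{Z_s}\partial_zq\;U_3-\int_{Z_s}\br\cdot\big(\bU+(z-s)\partial_z\bU\big).
\]
In the pressure term we insert the axial equation $\partial_zq=\Delta u_3+r_3$, and use Green's formula:
\[
\int_{Z_s}\Delta u_3\;\partial_zu_3=-\frac12\int_{Z_s}\partial_z|\nabla u_3|^2-\int_{\Sigma_s}|\partial_zu_3|^2=\frac12\int_{\Sigma_s}\big(|\nabla'u_3|^2-|U_3|^2\big).
\]
We arrive at an identity in which the pressure no longer appears:
\[
I(s)=\frac12\int_{\Sigma_s}\big(|\partial_z\bu'|^2+|\nabla'u_3|^2\big)-\int_{Z_s}\br'\cdot\partial_z\bu'-\int_{Z_s}(z-s)\,\br\cdot\partial_z\bU .
\]
By Young's inequality the last two terms are at most $C+\frac12I(s)$. Thus $I(s)\le C+\int_{\Sigma_s}|\nabla\bu|^2$, and \eqref{sections} with monotone convergence yields
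\begin{equation}\label{axial}
\int_0^\ell\|\nabla\bU\|_{Z_s}^2\,ds=\int_{Z_0}z\,|\nabla\bU|^2\le C .
\end{equation}

\medskip\noindent
\textit{Step 4: The remaining derivatives.}
Apply (F2) to $\partial_zq$ in $\Theta\times(s,s+\ell)$. These domains are congruent, so the constant does not depend on $s$. The $H^{-1}$-norm of $\partial_zq$ is at most $\|q\|_{Z_0}$, and that of $\nabla\partial_zq$ is controlled by \eqref{diff}. Therefore
\[
\|\partial_zq\|_{Z_s}\le C\big(1+\|\nabla\bU\|_{Z_s}\big).
\]
For almost every $z$ we have $\bu(\cdot,z)\in H^1_0(\Theta)^3$ and, in $\Theta$,
\begin{equation}\label{planar}
-\Delta'\bu'+\nabla'q=\br'+\partial_z\bU',\qquad\nabla'\cdot\bu'=-U_3,\qquad-\Delta'u_3=r_3+\partial_zU_3-\partial_zq .
\end{equation}
We apply (F3) in $\Theta$, square, and integrate over $z>s$, obtaining
\[
\|\nabla^2\bu\|_{Z_s}^2+\|\nabla q\|_{Z_s}^2\le C\big(1+\|\nabla\bU\|_{Z_s}^2\big).
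\]
By \eqref{axial}, a further integration over $s\in(0,\ell)$ gives
\begin{equation}\label{weighted}
\int_{Z_0}z\,\big(|\nabla^2\bu|^2+|\nabla q|^2\big)\le C .
\end{equation}
Since $d\le z$ in $Z$, this is the weighted part of \eqref{key}.

Finally, let $\phi$ be $q$ or an entry of $\nabla\bu$, and consider the function $(x',z,s)\mapsto\phi(x',z+s)$ on the Lipschitz domain $Z\times(0,\ell)\subset\R^4$. Its squared $H^1$-norm is at most $2\int_{Z_0}z(|\phi|^2+|\nabla\phi|^2)$, which is bounded by \eqref{weighted}. Its trace on the face $s=0$ is $\phi$. The trace theorem gives $\|\phi\|_{H^{1/2}(Z)}\le C$, which completes the proof.\hfill\qed

\begin{remark}
The proof applies also to planar channels, where $\Theta$ is an interval and the cross-sectional estimate is read directly from \eqref{planar}. The two-dimensional estimate is mentioned as unavailable in \cite[Section 1]{FSS}.
\end{remark}

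\subsection{Proof of Lemma \ref{lift}}\label{prooflift}

Let $\Theta$ be the inlet section. By the trace theorem \cite[Chapter 1, Theorem 3.2]{LM}, the map $E\mapsto(\partial_z^jE|_{z=0})_{0\le j<k}$ sends $L^2(\R_+;H_0^k(\Theta))\cap H^k(\R_+;L^2(\Theta))$ onto the product of the spaces
\[
[H^k_0(\Theta),L^2(\Theta)]_{(j+1/2)/k}=H^{k-j-1/2}_{00}(\Theta),
\]
and has a bounded linear right inverse. Use it to choose a vector field $\bs E$ with $\bs E=\bs g$ at $z=0$ and, if $k=2$, with $\partial_z\bs E=(0,0,-\nabla'\cdot\bs g')$ there. When $k=2$, the divergence of $\bs E$ vanishes on the base and on the lateral boundary.

Let $\bs S$ equal $\eta\bs E$ in the inlet cylinder, $\eta\,\Phi\,\tau\,\bn|_{\Gamma_O}$ in the outlet cylinder, and zero elsewhere. Let $\Omega'$ be $\Omega$ without the part $z\le\ell/3$ of the outlet cylinder. Then $\nabla\cdot\bs S$ vanishes outside $\Omega'$, belongs to $H_0^{k-1}(\Omega')$, and has zero mean by the choice of $\Phi$. We obtain $\bs W$ by subtracting from $\bs S$ the field in $H^k_0(\Omega')^3$ with the same divergence given by (F1).\hfill\qed

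\subsection{Proof of Theorem \ref{existence}}\label{proofweak}

Define
\[
b(\bv,\bw,\ph):=((\bv\cdot\nabla)\bw,\ph)_\Omega+\frac12\int_{\Gamma_O}[\bv\cdot\bn]^-\bw\cdot\ph,\qquad
\langle N(\bw),\ph\rangle:=b(\W+\bw,\bw,\ph)+((\bw\cdot\nabla)\W,\ph)_\Omega .
\]
The weak formulation becomes
\begin{equation}\label{abstract}
\partial_t\bw+\nu\A\bw+N(\bw)=\bF\ \text{ in }\VV_*',\qquad\bw(0)=\bw_0 .
\end{equation}
An integration by parts gives
\begin{equation}\label{sign}
b(\bv,\bw,\bw)=\frac12\int_{\Gamma_O}[\bv\cdot\bn]^+|\bw|^2\ge0\qquad\forall\bv\in\VV,\ \bw\in\VV_* .
\end{equation}
For $\bu,\bv,\bw\in\VV$, the quantity $J:=|b(\bv+\bu,\bw,\ph)-b(\bv,\bw,\ph)|+|((\bu\cdot\nabla)\bw,\ph)_\Omega|$ satisfies
\begin{align}
J&\le C\|\bu\|_\LL^{1/2}\|\bu\|_\VV^{1/2}\|\bw\|_\VV\|\ph\|_\VV&&\forall\ph\in\VV,\label{J1}\\
J&\le C\|\bu\|_\VV\|\bw\|_{H^{3/2}(\Omega)}\|\ph\|_\LL&&\forall\ph\in\LL,\label{J2}
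\end{align}
with $C=C(\Omega)$. To see this, note that $[\,\cdot\,]^-$ is $1$-Lipschitz and apply H\"older's inequality. For \eqref{J1} the exponents are $(3,2,6)$ in $\Omega$ and $(2,4,4)$ on $\Gamma_O$; for \eqref{J2} they are $(6,3,2)$ and $(4,4,2)$. Then use $H^1(\Omega)\subset L^6(\Omega)$, $H^{1/2}(\Omega)\subset L^3(\Omega)$ and the trace inequality from $H^1(\Omega)$ to $L^4(\Gamma_O)$.

In the rest of this subsection $C$ may depend on the data. Let $\bw_n$, with values in the range of $P_n$, solve the locally Lipschitz system of ordinary differential equations
\begin{equation}\label{galerkin}
\partial_t\bw_n+\nu\A\bw_n=P_n\big(\bF-N(\bw_n)\big),\qquad\bw_n(0)=P_n\bw_0 .
\end{equation}
Test it with $\bw_n$. Since $\W\in\mathcal C([0,T];\VV)$, from \eqref{sign} and \eqref{J1} we get
\[
\frac12\frac d{dt}\|\bw_n\|_\LL^2+\nu\|\bw_n\|_\VV^2\le C\|\bw_n\|_\LL^{1/2}\|\bw_n\|_\VV^{3/2}+\|\bF\|_{\VV_*'}\|\bw_n\|_\VV .
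\]
By the inequalities of Young and Gronwall, $\bw_n$ exists on $[0,T]$ and is bounded in $L^\infty(0,T;\HH_*)\cap L^2(0,T;\VV_*)$. Then \eqref{J1} gives $\|N(\bw_n)\|_{\VV_*'}\le C(1+\|\bw_n\|_\VV)^{3/2}$, so $\partial_t\bw_n$ is bounded in $L^{4/3}(0,T;\VV_*')$. The same estimate shows that every weak solution has its time derivative in this space, and is therefore weakly continuous in $\LL$.

By the Aubin-Lions lemma, a subsequence converges to some $\bw$ strongly in $L^2(0,T;\HH_*)$, and weakly in $L^2(0,T;\VV_*)$ and in $W^{1,4/3}(0,T;\VV_*')$. In particular $\bw_n(t)\rightharpoonup\bw(t)$ in $\HH_*$ for every $t$. By \eqref{J1},
\[
\int_0^T\big|b(\W+\bw_n,\bw_n,\ph)-b(\W+\bw,\bw_n,\ph)\big|+\int_0^T\big|(((\bw_n-\bw)\cdot\nabla)\W,\bw_n)_\Omega\big|\longrightarrow0
\]
for each $\ph\in\VV_*$. Up to these errors, $\langle N(\bw_n),\ph\rangle$ and $((\bw_n\cdot\nabla)\W,\bw_n)_\Omega$ are linear in $\bw_n$, so they converge weakly in $L^1(0,T)$ to the corresponding expressions in $\bw$. Hence $\bw$ solves \eqref{abstract}.

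By \eqref{sign}, each $\bw_n$ satisfies \eqref{energy} with equality. Along a further subsequence, $\bw_n\to\bw$ almost everywhere on $\Gamma_O\times(0,T)$, and $\bw_n(s)\to\bw(s)$ in $\LL$ for $s=0$ and almost every $s$. Fatou's lemma for the boundary integral, and weak lower semicontinuity for the two norms on the left, give \eqref{energy}.\hfill\qed

\subsection{Proof of Theorem \ref{strong}}\label{proofstrong}

\textit{Step 1: Regularity.}
Now $\bw_0=\bv_0-\W(0)\in\VV_*$, and $\bF$ is represented on $\UU_*$ by
\[
\bF=(\bs f,\sigma_*\bn)-\partial_t\W+\big(\nu\Delta\W-(\W\cdot\nabla)\W,\,-\nu\,\partial_{\bn}\W\big)\in L^2(0,T;\LL),
\]
so that $\|P\bF\|_\LL^2\le C(\Omega)R$. Since $H^2(\Omega)\subset\mathcal C(\overline\Omega)$, we have $|b(\W,\bw,\ph)|\le C\|\W\|_{H^2(\Omega)}\|\bw\|_\VV\|\ph\|_\LL$. Together with \eqref{J2} and \eqref{DA}, this gives
\begin{equation}\label{N}
\|N(\bw)\|_\LL\le C(\Omega)\,\|\bw\|_\VV\big(\|\A\bw\|_\LL+\|\W\|_{H^2(\Omega)}\big)
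\end{equation}
whenever $\bw\in\VV_*$ and $\A\bw\in\HH_*$. Take the squared $\LL$-norm of both sides of \eqref{galerkin}. For some $K=K(\Omega)\ge1$,
\[
\|\partial_t\bw_n\|_\LL^2+\nu\frac d{dt}\|\bw_n\|_\VV^2+\nu^2\|\A\bw_n\|_\LL^2\le KR+K\|\bw_n\|_\VV^2\big(\|\A\bw_n\|_\LL^2+\|\W\|_{H^2(\Omega)}^2\big).
\]
As long as $K\|\bw_n\|_\VV^2\le\nu^2/2$, the right-hand side is at most $2KR+\frac{\nu^2}2\|\A\bw_n\|_\LL^2$, and therefore
\begin{equation}\label{bound}
\|\bw_n(t)\|_\VV^2+\frac1\nu\int_0^t\|\partial_t\bw_n\|_\LL^2+\frac\nu2\int_0^t\|\A\bw_n\|_\LL^2\le2K\mathcal E .
\end{equation}
Choose $c:=1/(8K^2)$. Then $K\|\bw_n\|_\VV^2\le\nu^2/4$ holds at $t=0$ and wherever \eqref{bound} holds. By continuity the threshold $\nu^2/2$ is never reached, so \eqref{bound} holds on $[0,T]$. These bounds pass to the limit $\bw$, and \eqref{reg} follows from \eqref{DA} and the regularity of $\W$.

\medskip\noindent
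\textit{Step 2: The pressure.}
By \eqref{N}, $\bG:=\bF-N(\bw)-\partial_t\bw$ belongs to $L^2(0,T;\LL)$. For almost every $t$, Proposition \ref{stokes} applies to $\bu=\nu\bw(t)$ with datum $\bG(t)$. Let $p(t)$ be the corresponding pressure, which depends linearly and continuously on $\bG(t)$. Then \eqref{weakstokes} is the required identity on $\UU_*$, and \eqref{key} gives the stated regularity of $p$ and $\nabla^2\bv$.

\medskip\noindent
\textit{Step 3: Uniqueness.}
Let $\widetilde\bv=\W+\widetilde\bw$ be any weak solution. Then
\begin{equation}\label{product}
(\widetilde\bw(t),\bw(t))_\LL=\|\bw_0\|_\LL^2+\int_0^t\big(\langle\partial_t\widetilde\bw,\bw\rangle+(\partial_t\bw,\widetilde\bw)_\LL\big).
\end{equation}
Indeed, the product rule holds with $P_n\bw$ in place of $\bw$, and $P_n\bw\to\bw$ in $L^4(0,T;\VV_*)\cap H^1(0,T;\HH_*)$. This argument uses only \eqref{reg}. Taking $\widetilde\bw=\bw$, we see that every weak solution in the class \eqref{reg} satisfies \eqref{energy} with equality.

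Suppose now that $\widetilde\bw$ satisfies \eqref{energy} with $s=0$, and put $\bu:=\widetilde\bw-\bw$. Add the energy relations of $\widetilde\bw$ and $\bw$, subtract \eqref{product}, and use \eqref{abstract} for the time derivatives:
\[
\frac12\|\bu(t)\|_\LL^2+\nu\int_0^t\|\bu\|_\VV^2\le-\int_0^t\langle N(\widetilde\bw)-N(\bw),\bu\rangle .
\]
By \eqref{sign} and \eqref{J2},
\[
\begin{aligned}
\langle N(\widetilde\bw)-N(\bw),\bu\rangle&=b(\widetilde\bv,\bu,\bu)+b(\bv+\bu,\bw,\bu)-b(\bv,\bw,\bu)+((\bu\cdot\nabla)\W,\bu)_\Omega\\
&\ge-C\big(\|\bw\|_{H^{3/2}(\Omega)}+\|\W\|_{H^{3/2}(\Omega)}\big)\|\bu\|_\VV\|\bu\|_\LL .
\end{aligned}
\]
The factor in parentheses lies in $L^2(0,T)$, so the inequalities of Young and Gronwall give $\bu=\bs0$.\hfill\qed

\subsection{Proof of Proposition \ref{counter}}\label{proofcounter}

This example is not needed for the preceding proofs. It superposes boundary layers of frequency $k$ which decay in time at a rate proportional to $k$, rather than $k^2$.

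\medskip\noindent
\textit{Step 1: One layer.}
Work at the outlet, where $\bn=(0,0,-1)$. After a translation, $[0,\rho]^2\subset\Theta$ for some $0<\rho<\ell/3$. Take $\chi_0\in\mathcal C_0^\infty(\Theta)$ equal to $1$ near $[0,\rho]^2$, and put $\chi:=\chi_0(x,y)\eta(z)$. For $k\ge2\pi/\rho$ define
\[
\psi_k:=\chi\,\frac{1+2kz}{k}\,e^{-k(z+3\nu t)}\cos kx,\qquad
\bu_k:=(\partial_z\psi_k,0,-\partial_x\psi_k),\qquad
p_k:=-4\nu\,e^{-k(z+3\nu t)}\,\partial_x(\chi\cos kx).
\]
Then $\bu_k(t)\in\VV_*$. The profile $\mu(z):=k^{-1}(1+2kz)e^{-kz}$ satisfies
\[
\mu(0)=1/k,\qquad\mu'(0)=1,\qquad\mu''(0)=-3k,\qquad\mu''-k^2\mu=-4ke^{-kz}.
\]
The first three relations give
\begin{equation}\label{bc}
\partial_t\bu_k+\nu\,\partial_{\bn}\bu_k-p_k\bn=\bs0\quad\text{on }\Gamma_O .
\end{equation}
The fourth shows that in $-\nu\Delta\bu_k+\nabla p_k$ the terms with no derivative on $\chi$ cancel. Hence, with $\br_k:=\partial_t\bu_k-\nu\Delta\bu_k+\nabla p_k$ and $C$ independent of $k$,
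\[
k|\bu_k|+|\nabla\bu_k|+|\partial_t\bu_k|+|p_k|+|\br_k|\le Ck\,e^{-k(z/2+3\nu t)} .
\]
The right-hand side has norm $O(k^{1/2})$ both in $L^\infty(0,T;L^2(Z))$ and in $L^2(\Gamma_O\times(0,T))$.

\medskip\noindent
\textit{Step 2: A solution of \eqref{ns}.}
Let $k_j:=2^{j+1}\pi/\rho$, $a_j:=j^{-2}k_j^{-1/2}$ and $(\bu,q,\br):=\sum_{j\ge1}a_j(\bu_{k_j},p_{k_j},\br_{k_j})$. By Step 1, the series for $\bu$ converges uniformly and in $\mathcal C([0,T];\VV_*)\cap H^1(0,T;\HH_*)$. The other two converge in $L^2(Q_T)$.

Fix $\bs g\in\mathcal C_0^\infty(\Gamma_I)^3$ with $\Phi>0$, and let $\bs W\in H^2(\Omega)^3$ be its extension from Lemma \ref{lift}; the extension used in \cite{FSS} serves equally well. On $\Gamma_O$ we have $\partial_{\bn}\bs W=\bs0$, and $\bs W\cdot\bn$ has a positive minimum on the support of $\chi_0$. So we can fix $\delta>0$ such that $(\bs W+\delta\bu)\cdot\bn\ge0$ on $\Gamma_O\times(0,T)$. For $\eps>0$ put
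\[
\W:=\eps\bs W,\qquad\bv:=\eps(\bs W+\delta\bu),\qquad p:=\eps\delta q,\qquad\bs f:=\eps(\delta\br-\nu\Delta\bs W)+(\bv\cdot\nabla)\bv .
\]
Since $[\bv\cdot\bn]^-=0$, Green's formula and \eqref{bc} show that $(\bv,p)$ satisfies the weak formulation on $\UU_*$, with $\sigma_*=0$, $\bs g_*=\eps\bs g$ and $\bv_0=\bv(0)$. Both $\|\bv_0\|_\VV$ and $\|\bs f\|_{Q_T}$ are $O(\eps)$, and $M$ stays bounded as $\eps\to0$. Thus \eqref{small} and \eqref{theirs} hold for small $\eps$. The regularity of $\bu$ suffices for \eqref{product}, hence for the energy equality, so $(\bv,p)$ is the solution of Theorem \ref{strong}.

\medskip\noindent
\textit{Step 3: The pressure.}
On the cube $B:=(0,\rho)^3$, and on its small translates in $x$,
\[
q=4\nu\sum_{j\ge1}a_jk_j\,e^{-k_j(z+3\nu t)}\sin k_jx .
\]
For large $j$ let $D_j:=q(x+\pi/k_j,y,z,t)-q(x,y,z,t)$. In the Fourier series of $D_j$ on $0<x<\rho$, the coefficient of $\sin k_jx$ is $-8\nu a_jk_je^{-k_j(z+3\nu t)}$. By H\"older's inequality in $x$, there is $\kappa>0$ independent of $j$ such that
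\[
\|D_j\|_{L^2(0,T;L^m(B))}\ge\kappa\,a_jk_j\cdot k_j^{-1/m}\cdot k_j^{-1/2}=\kappa\,j^{-2}k_j^{-1/m}.
\]
If $q$ belonged to $L^2(0,T;W^{s,m}(\Omega))$, the left-hand side would be $O(k_j^{-s})$. This is impossible for $s>1/m$.\hfill\qed

\begin{thebibliography}{99}\small

\bibitem{Be} M. Bene\v s. A note on regularity and uniqueness of natural convection with effects of viscous dissipation in 3D open channels. arXiv:1310.0225, 2013.

\bibitem{BKK} D. Bothe, T. Kashiwabara, and M. K\"ohne. Strong well-posedness for a class of dynamic outflow boundary conditions for incompressible Newtonian flows. arXiv:1603.09220, 2016.

\bibitem{BoF} F. Boyer and P. Fabrie. \textit{Mathematical Tools for the Study of the Incompressible Navier-Stokes Equations and Related Models}. Springer, 2013.

\bibitem{BM} M. Braack and P. B. Mucha. Directional do-nothing condition for the Navier-Stokes equations. \textit{J. Comput. Math.}, 32:507--521, 2014.

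\bibitem{BMMW} R. Brown, I. Mitrea, M. Mitrea, and M. Wright. Mixed boundary value problems for the Stokes system. \textit{Trans. Amer. Math. Soc.}, 362:1211--1230, 2010.

\bibitem{BS} R. M. Brown and Z. Shen. Estimates for the Stokes operator in Lipschitz domains. \textit{Indiana Univ. Math. J.}, 44:1183--1206, 1995.

\bibitem{BF} C.-H. Bruneau and P. Fabrie. New efficient boundary conditions for incompressible Navier-Stokes equations: a well-posedness result. \textit{RAIRO Mod\'el. Math. Anal. Num\'er.}, 30:815--840, 1996.

\bibitem{FKV} E. B. Fabes, C. E. Kenig, and G. C. Verchota. The Dirichlet problem for the Stokes system on Lipschitz domains. \textit{Duke Math. J.}, 57:769--793, 1988.

\bibitem{FSS} A. Falocchi, A. L. Silvestre, and G. Sperone. On the evolutionary Navier-Stokes equations in distorted pipes under dynamic and energy-stable outflow boundary conditions. arXiv:2608.08841, 2026.

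\bibitem{Ga} G. P. Galdi. \textit{An Introduction to the Mathematical Theory of the Navier-Stokes Equations: Steady-State Problems}. Second edition, Springer, 2011.

\bibitem{HRT} J. G. Heywood, R. Rannacher, and S. Turek. Artificial boundaries and flux and pressure conditions for the incompressible Navier-Stokes equations. \textit{Internat. J. Numer. Methods Fluids}, 22:325--352, 1996.

\bibitem{JK} D. Jerison and C. E. Kenig. The inhomogeneous Dirichlet problem in Lipschitz domains. \textit{J. Funct. Anal.}, 130:161--219, 1995.

\bibitem{LM} J.-L. Lions and E. Magenes. \textit{Non-Homogeneous Boundary Value Problems and Applications}, Vol. I. Springer, 1972.

\bibitem{MR} V. Maz'ya and J. Rossmann. \textit{Elliptic Equations in Polyhedral Domains}. American Mathematical Society, 2010.

\bibitem{Sa1} G. Savar\'e. Regularity and perturbation results for mixed second order elliptic problems. \textit{Comm. Partial Differential Equations}, 22:869--899, 1997.

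\bibitem{Sa2} G. Savar\'e. Regularity results for elliptic equations in Lipschitz domains. \textit{J. Funct. Anal.}, 152:176--201, 1998.

\bibitem{Se} J. Serrin. The initial value problem for the Navier-Stokes equations. In \textit{Nonlinear Problems}, pages 69--98. University of Wisconsin Press, 1963.

\bibitem{Te} R. Temam. \textit{Navier-Stokes Equations: Theory and Numerical Analysis}. North-Holland, 1977.

\end{thebibliography}
\end{document}
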